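# Trace expansions for Shubin-type Fourier integral operators beyond the isometric case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savin and Schrohe expanded $\operatorname{Tr}(UA(H+\mu)^{-K})$ for Shubin operators $A,H$ when $U$ quantizes an affine symplectic *isometry* of $\mathbb R^{2n}$. We prove a complete expansion for every product $U$ of global Fourier integral operators whose phases have real-analytic leading terms, with no condition on the fixed points. For arbitrary affine symplectic maps we find the sharp form of the expansion and identify its logarithmic and global coefficients. We also determine all traces on the algebra generated by the Shubin operators and any group of affine symplectic maps.

## 1. Results

### Setting

Write $X=(x,\xi)\in V=\mathbb R^{2n}$. The Shubin class $S^s$ is defined by $|\partial^\nu a|\le C_\nu\langle X\rangle^{s-|\nu|}$. A classical symbol of order $\alpha\in\mathbb C$ has an expansion $a\sim\sum_{j\ge0}a_{\alpha-j}$ in homogeneous terms. We write $\operatorname{Op}$ for Weyl quantization.

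In all expansions we assume the following.

- $A=\operatorname{Op}(a)$ is classical of order $\alpha\in\mathbb C$, and $H=\operatorname{Op}(h)$ is classical of real order $m>0$. Both may be matrix valued.
- $h_m(X)+\mu$ is invertible for $X\ne0$ and $\mu\in\Sigma=\{|\arg\mu|\le\vartheta\}\cup\{0\}$, where $0\le\vartheta<\pi$.
- $K\ge1$ is an integer with $mK>\operatorname{Re}\alpha+2n$, and $\mu\to\infty$ in $\Sigma$.

For an affine symplectic map $\gamma(X)=gX+w$, let $U_\gamma$ be a unitary with $U_\gamma^{-1}\operatorname{Op}(b)U_\gamma=\operatorname{Op}(b\circ\gamma)$. It is unique up to a phase. Let $T_w$ be the Heisenberg–Weyl operator quantizing $X\mapsto X+w$, and put $H_0=\frac12(|x|^2-\Delta)$.

### Previous results

The best result I know is that of Savin and Schrohe, announced in [SS1] and proved in [SS2]; see also [SS0]. It assumes $g\in\mathrm U(n)$, integer $\alpha$, and a positive scalar $h_m$. With $d=\dim_{\mathbb R}\ker(g-1)$, it states
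$$\operatorname{Tr}(U_\gamma A(H+\mu)^{-K})\sim\sum_{j\ge0}c_j\mu^{(\alpha+d-j)/m-K}+\sum_{k\ge0}(c_k'\log\mu+c_k'')\mu^{-K-k}.\tag{1.1}$$
This extends the expansion of Grubb and Seeley [GS1]. From $c_0'$ they construct traces localized at conjugacy classes.

Uniqueness of the trace on the Shubin algebra itself is due to Boggiatto and Nicola [BN]. On closed manifolds, Dave [Da] determined the traces for finite groups.

Zeta functions of Fourier integral operators on manifolds have been studied under cleanness or similar structural hypotheses [Gu, Pe, HS]. Boutet de Monvel [BdM, §5] remarks, without proof, that meromorphic continuation also holds for real-analytic homogeneous canonical relations. In the Shubin calculus the phase has an additional unbounded term of lower degree, which affects trace asymptotics [DZ].

### New results

Call an operator
$$I_{W,b}u(x)=\int e^{iW(x,y)}b(x,y)u(y)\,dy$$
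*admissible* if:

- $b$ is a scalar classical symbol of order $0$;
- $W$ is a real classical symbol of order $2$ with $|\det\partial_x\partial_yW|\ge c>0$;
- the homogeneous terms $W_2,W_1$ are real analytic on $\mathbb R^{2n}\setminus0$.

Every metaplectic operator is a product of two such operators with quadratic $W$ [dG, Ch. 7]. Composing with $T_w$ only adds terms of degree $\le1$ to $W$. So every $U_\gamma$ is a product of admissible operators.

**Theorem A.** Let $U$ be a finite product of admissible operators. There are integers $L\ge1$ and $p\ge0$, depending only on the phases, such that with $P=\{\rho\in L^{-1}\mathbb Z:\rho\le2n\}$,
$$\operatorname{Tr}(UA(H+\mu)^{-K})\sim\sum_{\rho\in P}\sum_{l=0}^pc_{\rho,l}\,\mu^{(\alpha+\rho)/m-K}\log^l\mu+\sum_{k\ge0}\big(c_k'\log^{p+1}\mu+c_k''\big)\mu^{-K-k}.\tag{1.2}$$
Here $c_k'=0$ unless $-\alpha-mk\in P$.

Fractional $\rho$ and additional logarithms do occur (Example 5.3).

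Fix a smooth radial nonincreasing function $\omega$ with $\omega=1$ on $|X|\le1$ and $\omega=0$ on $|X|\ge2$. We shall see that $\operatorname{Tr}(U\operatorname{Op}(a\,\omega(\cdot/T)))$ has an expansion in powers of $T$ and $\log T$ as $T\to\infty$. Let $\operatorname{TR}_U(A)$ be its constant term, and let $\operatorname{res}_U(A)$ be the coefficient of $\log T$.

**Theorem B.** Let $\gamma(X)=gX+w$ with any $g\in\mathrm{Sp}(2n,\mathbb R)$, semisimple or not. Put $U=U_\gamma$, $F=\ker(g-1)$ and $d=\dim F$.

**(a)** If $\gamma$ has a fixed point and $d\ge1$, then
$$\operatorname{Tr}(UA(H+\mu)^{-K})\sim\sum_{j\ge0}c_j\mu^{\frac{\alpha+d-j}m-K}+\sum_{k\ge0}\binom{-K}{k}\Big(\frac{\operatorname{res}_U(AH^k)}m\log\mu+\operatorname{TR}_U(AH^k)\Big)\mu^{-K-k}.$$
Each $c_j$ depends on $a,h$ only through finite jets along $F\setminus0$ of finitely many homogeneous terms. The residue is independent of $\omega$ and is given by (4.5). If $\operatorname{Re}\alpha+d>0$, then
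$$c_0=c_U\int_F\operatorname{tr}\big[a_\alpha(h_m+1)^{-K}\big]dy,\qquad|c_U|=(2\pi)^{-d/2}\Delta(g)^{-1/2},$$
where $\Delta(g)$ is the product of the nonzero singular values of $g-1$.

**(b)** If $\gamma$ has no fixed point or exactly one, then $\operatorname{TR}_U$ is independent of $\omega$, and
$$\operatorname{Tr}(UA(H+\mu)^{-K})\sim\sum_{k\ge0}\binom{-K}k\operatorname{TR}_U(AH^k)\,\mu^{-K-k}.$$

In (a), $c_0\neq0$ for $A=1$ and $H=H_0$, so the leading exponent is sharp.

Part (b) corrects Theorem 3.2(d) in the arXiv versions of [SS1, SS2], which asserts decay $O(|\mu|^{-\infty})$ when there is no fixed point. For a counterexample, let $A$ be the projection onto the ground state of $H_0$. Then
$$\operatorname{Tr}(T_wA(H_0+\mu)^{-K})=e^{-|w|^2/4}(\tfrac n2+\mu)^{-K}.$$

**Corollary C.** Let $U$ be as in Theorem A.

1. Suppose $H+\mu$ is invertible for all $\mu\ge0$. Then $\zeta(s)=\operatorname{Tr}(UAH^{-s})$ continues meromorphically to $\mathbb C$. Its poles lie in $(\alpha+P)/m$ and have order at most $p+1$.
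2. In case B(a) these poles are simple, they lie in $(\alpha+d-\mathbb N_0)/m$, and $m\operatorname{Res}_{s=0}\zeta=\operatorname{res}_U(A)$. In case B(b), $\zeta$ is entire and $\zeta(0)=\operatorname{TR}_U(A)$.
3. If $\vartheta>\pi/2$, then $\operatorname{Tr}(UAe^{-tH})$ has an expansion as $t\downarrow0$ of the same form as the resolvent trace, with $t^{-\kappa}$ in place of $\mu^{\kappa-K}$ and $\log t$ in place of $\log\mu$.

Now let $\Psi$ be the algebra of scalar classical operators of integer order, and let $G$ be any group of affine symplectic maps. Let $\mathscr B_G=\bigoplus_{\gamma\in G}U_\gamma\Psi$ be the twisted crossed product. Let $\mathscr A_G=\sum_{\gamma\in G}U_\gamma\Psi$ be its image in the operators on $\mathscr S(\mathbb R^n)$.

If $\gamma$ has a fixed point, an *end* of $\gamma$ is a connected component of the unit sphere $\mathbb S_F$ of $F$. Otherwise $\gamma$ has no ends. Thus there are no ends in case B(b). In case B(a) there are two if $d=1$ and one if $d\ge2$. The group $G$ acts by conjugation on the pairs $(\gamma,e)$, where $e$ is an end of $\gamma$.

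Put $\operatorname{TR}_\gamma(U_\gamma A)=\operatorname{TR}_{U_\gamma}(A)$. Let $\operatorname{res}_{\gamma,e}(U_\gamma A)$ be the contribution of $e$ to the integral (4.5).

**Theorem D.** The traces on $\mathscr B_G$, with no continuity assumed, are exactly the functionals
$$(Y_\gamma)_{\gamma\in G}\longmapsto\sum_{(\gamma,e)}\lambda(\gamma,e)\operatorname{res}_{\gamma,e}(Y_\gamma)+\sum_{\gamma\text{ without ends}}\lambda(\gamma)\operatorname{TR}_\gamma(Y_\gamma),$$
where $\lambda$ is a conjugation-invariant function. The trace determines $\lambda$. The traces on $\mathscr A_G$ are exactly those without $\operatorname{TR}$ terms.

For isometric $G$ the number $d$ is even, so the localized residues of Savin and Schrohe account for all traces on $\mathscr A_G$. For $n=1$ and $G=\mathrm{SL}_2(\mathbb Z)$, there is one residue for each matrix $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$, $k\in\mathbb Z$.

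## 2. Standard facts

Call a symbol *polyhomogeneous* if it is an asymptotic sum of homogeneous terms whose degrees have real parts tending to $-\infty$. Put $D=-i\partial$ and $\delta_R\varphi=\varphi(\cdot/R)$. We use the following facts from [Sh, Ch. IV], [Hö1, §§18.4–18.6] and [DS, Ch. 9].

**(F1)** The Weyl product has an expansion $a\#b\sim\sum_iC_i(a,b)$. Here $C_0(a,b)=ab$, and $C_i$ has constant coefficients and takes exactly $i$ derivatives of each factor. The $N$-th remainder is continuous $S^s\times S^{s'}\to S^{s+s'-2N}$. The map $\operatorname{Op}:S^0\to\mathcal L(L^2)$ is continuous. The inverse of an invertible elliptic polyhomogeneous operator is polyhomogeneous.

**(F2)** The trace norms of $\operatorname{Op}(a)$ and $a(x,D)$ are at most $C\sum_{|\nu|\le2n+1}\|\partial^\nu a\|_{L^1}$.

**(F3)** For a real quadratic form $Q$, the operator $e^{iQ(D)}$ is an automorphism of $\mathscr S(V)$ and of each $S^s$. The difference $e^{iQ(D)}-\sum_{k<N}(iQ(D))^k/k!$ is continuous $S^s\to S^{s-2N}$. Moreover $\operatorname{Op}(a)=(e^{iD_x\cdot D_\xi/2}a)(x,D)$.

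## 3. From dilations to resolvents

Let $U$ be any bounded operator on $L^2(\mathbb R^n)$, and put $\tau(a)=\operatorname{Tr}(U\operatorname{Op}(a))$. Scalar functionals are applied to matrix symbols through the matrix trace. Let $\mathscr D$ be the space of smooth functions supported in $1\le|X|\le2$.

Let $P\subset(-\infty,2n]$ be closed and discrete, with $P-1\subset P$. We say that $U$ has *type $(P,p)$* if
$$\tau(\delta_R\varphi)\sim\sum_{\rho\in P}\sum_{l=0}^pu_{\rho,l}(\varphi)R^\rho\log^lR\qquad(R\to\infty,\ \varphi\in\mathscr D),\tag{3.1}$$
with continuous $u_{\rho,l}$ and remainders uniform on bounded subsets of $\mathscr D$. By (F2), exponents above $2n$ cannot occur.

Put $\chi=1-\omega$ and $\psi=-X\cdot\nabla\omega\in\mathscr D$. Then $\psi\ge0$, and
$$\delta_T\omega=\omega+\int_1^T\delta_R\psi\,\frac{dR}R,\qquad\int_0^\infty\psi(tX)\frac{dt}t=1\quad(X\ne0).$$
For polyhomogeneous $a$ it follows that
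$$\tau(a\,\delta_T\omega)=\tau(a\omega)+\int_1^T\tau\big(\delta_R(\psi\,a(R\,\cdot))\big)\frac{dR}R.\tag{3.2}$$
By (3.1), this is a finite combination of terms $T^\kappa\log^lT$ with $\operatorname{Re}\kappa\ge0$, plus $o(1)$. So $\operatorname{TR}_U$ and $\operatorname{res}_U$ are well-defined linear functionals. On operators $B$ of order $<-2n$, we have $\operatorname{TR}_U(B)=\operatorname{Tr}(UB)$ and $\operatorname{res}_U(B)=0$. For $U=1$, $\operatorname{TR}_U$ is the cut-off integral used by Kontsevich and Vishik [KV].

**Proposition 3.1.** If $U$ has type $(P,p)$, then (1.2) holds, with $c_k'=0$ unless $-\alpha-mk\in P$. Moreover:

1. We may take $c_k''=\binom{-K}k\operatorname{TR}_U(AH^k)$. If $p=0$, then $c_k'=\frac1m\binom{-K}k\operatorname{res}_U(AH^k)$.
2. Let $(\rho,l)$ be lexicographically maximal with $u_{\rho,l}\ne0$. If $\operatorname{Re}\alpha+\rho>0$, then
$$c_{\rho,l}=m^{-l}\int_0^\infty t^{\alpha+\rho}\,u_{\rho,l}\big(\psi\,a_\alpha(t^mh_m+1)^{-K}\big)\frac{dt}t.\tag{3.3}$$

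*Proof.* The hypothesis on $h_m$ persists in a slightly larger sector. We work there, so that Cauchy's estimates allow us to differentiate expansions in the original sector.

**Step 1: a parametrix.** Put $r_0=(h_m+\mu)^{-1}$ and $r=\chi r_0+\omega/\mu$. For $|\mu|\ge1$,
$$|\partial^\nu r|\le C_\nu\langle X\rangle^{-|\nu|}(\langle X\rangle^m+|\mu|)^{-1}.$$
Hence $|\mu|^\varepsilon r$ is bounded in $S^{-m+m\varepsilon}$ for $0\le\varepsilon\le1$. Take $\varepsilon=\min(1,1/m)$. Then
$$r\#(h+\mu)-1=(r\#h-rh)+\chi r_0(h-h_m)+\omega h/\mu$$
is $O(|\mu|^{-\varepsilon})$ in $S^0$. The same holds for the opposite product. So for large $\mu$ the operator $H+\mu$ is invertible, and $\|(H+\mu)^{-1}\|=O(|\mu|^{-1})$.

Define recursively
$$r_j=-\sum_{k+l+2i=j,\ k<j}C_i(r_k,h_{m-l})\,r_0,\qquad r^{(N)}=\chi\sum_{j<N}r_j.$$
By induction, $|\partial^\nu r_j|\le C|X|^{-j-|\nu|}(|X|^m+|\mu|)^{-1}$. By (F1), $e_N=1-r^{(N)}\#(h+\mu)$ is bounded in $S^{-N}$, uniformly in $\mu$.

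Let $B=\operatorname{Op}(b)$ be classical of order $\beta$, and take $N\geq1$ with $N>\operatorname{Re}\beta+2n$. We have
$$B(H+\mu)^{-1}=\operatorname{Op}(b\#r^{(N)})+B\operatorname{Op}(e_N)(H+\mu)^{-1}.$$
Expanding $b\#r^{(N)}$ gives
$$B(H+\mu)^{-1}=\sum_{j<N}\operatorname{Op}(\chi q_j(\cdot,\mu))+\mathcal E(\mu),$$
where $\mathcal E(\mu)$ has order $<-2n$ and bounded trace norm.

Here $q_0=b_\beta r_0$, and $q_j(tX,t^m\mu)=t^{\beta-m-j}q_j(X,\mu)$. Each $q_j$ is a sum of products of derivatives of homogeneous terms of $b,h$ and at least one factor $r_0$. So $\lambda\mapsto\psi q_j(\cdot,\lambda)\in\mathscr D$ is holomorphic near $\Sigma$, including at $0$, and is $O((1+|\lambda|)^{-1})$.

**Step 2: an expansion modulo $O(1)$.** We claim that
$$\operatorname{TR}_U(B(H+\mu)^{-1})=\sum_\rho\mu^{\frac{\beta+\rho}m-1}\Pi_\rho(\log\mu)+\Pi(\mu)\log^{p+1}\mu+O(1),\tag{3.4}$$
where:

- the sum is over finitely many $\rho\in P$, and the $\Pi_\rho$ are polynomials of degree at most $p$;
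- $\Pi$ is a polynomial whose monomials all have the form $\mu^{(\beta+\rho)/m-1}$ with $\rho\in P$;
- if $p=0$, then $\Pi(\mu)=-\frac1m\operatorname{res}_U(B(H+\mu)^{-1})$.

For $T\ge2$ we have $\chi\,\delta_T\omega=\delta_T\omega-\omega$. Hence
$$\tau(\chi q_j\,\delta_T\omega)=\int_1^TR^{\beta-m-j}\,\tau\big(\delta_R(\psi q_j(\cdot,R^{-m}\mu))\big)\frac{dR}R.$$
Insert those terms of (3.1) for which $\kappa=\beta-m-j+\rho$ has nonnegative real part. The rest of the integrand is $O(R^{-\varepsilon'})$ for some $\varepsilon'>0$, uniformly in $\mu$. It contributes $O(1)$ to $\operatorname{TR}_U$ and nothing to $\operatorname{res}_U$.

We are left with finitely many integrals
$$\int_1^TR^\kappa\log^lR\;f(R^{-m}\mu)\frac{dR}R,\qquad f(\lambda)=u_{\rho,l}(\psi q_j(\cdot,\lambda)).\tag{3.5}$$
Replace the lower limit by $0$. The change is independent of $T$ and is $O(|\mu|^{-1})$. Subtracting a Taylor polynomial of $f$ on $R\ge1$ shows that the constant term as $T\to\infty$ is holomorphic in $\mu$. It therefore suffices to compute it for $\mu>0$.

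The substitution $R=\mu^{1/m}t$ turns the integral into
$$\mu^{\kappa/m}\sum_{i=0}^l\binom li\Big(\frac{\log\mu}m\Big)^{l-i}G_i(T\mu^{-1/m}),\qquad G_i(T)=\int_0^Tt^\kappa\log^it\;f(t^{-m})\frac{dt}t.$$
Put $f_*=f^{(k)}(0)/k!$ if $\kappa=mk$ with $k\in\mathbb N_0$, and $f_*=0$ otherwise. Taylor's formula gives
$$G_i(T)=g_i+f_*\frac{\log^{i+1}T}{i+1}+\big(\text{terms }T^{\kappa'}\log^{i'}T\text{ with }\kappa'\ne0\big)+o(1).$$
So the constant term of $G_i(T\mu^{-1/m})$ is $g_i+f_*(-\frac1m\log\mu)^{i+1}/(i+1)$. Since $\rho-j\in P$, this proves (3.4).

For $l=0$, the constant term of the integral is $\mu^{\kappa/m}(g_0-\frac{f_*}m\log\mu)$, and the coefficient of $\log T$ is $f_*\mu^{\kappa/m}$. This proves the assertion for $p=0$.

**Step 3: the full expansion.** We use an exact identity that is familiar in this subject (cf. [Gr]):
$$A(H+\mu)^{-1}=\sum_{k<M}(-1)^k\mu^{-k-1}AH^k+(-\mu)^{-M}AH^M(H+\mu)^{-1}.\tag{3.6}$$
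Apply $\operatorname{TR}_U$, and use (3.4) with $B=AH^M$. This expands $\operatorname{TR}_U(A(H+\mu)^{-1})$ modulo $O(|\mu|^{-M})$, for every $M$.

Put $\mathcal D=(-\partial_\mu)^{K-1}/(K-1)!$. For $Z=(H+\mu_0)^{-1}$, the resolvent identity gives
$$A(H+\mu)^{-1}=\sum_{k<K-1}(\mu_0-\mu)^kAZ^{k+1}+(\mu_0-\mu)^{K-1}AZ^{K-1}(H+\mu)^{-1}.$$
The last operator has order $<-2n$ and is holomorphic in trace norm. So $\operatorname{TR}_U(A(H+\mu)^{-1})$ is holomorphic. Differentiating at $\mu=\mu_0$ shows that
$$\mathcal D\operatorname{TR}_U(A(H+\mu)^{-1})=\operatorname{Tr}(UA(H+\mu)^{-K}),\qquad\mathcal D\operatorname{res}_U(A(H+\mu)^{-1})=0.$$

Now apply $\mathcal D$ to the expansion. The sum in (3.6) gives the stated $c_k''$.

A term $\mu^i\log^{p+1}\mu$ has an integer exponent $i=(\alpha+\rho)/m-1<K-1$. If $i\ge0$, then $\mathcal D\mu^i=0$, so the top power of the logarithm disappears. If $i=-k-1$, we get a multiple of $\mu^{-K-k}\log^{p+1}\mu$, and $-\alpha-mk\in P$. All lower powers of the logarithm belong to the first sum in (1.2). This proves (1.2).

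If $p=0$, then by (3.6) the coefficient of $\log\mu$ before differentiation is
$$-\tfrac1m(-\mu)^{-M}\operatorname{res}_U(AH^M(H+\mu)^{-1})=\tfrac1m\sum_{k<M}(-1)^k\mu^{-k-1}\operatorname{res}_U(AH^k)-\tfrac1m\operatorname{res}_U(A(H+\mu)^{-1}).$$
Applying $\mathcal D$ gives the stated $c_k'$.

**Step 4: the leading term.** Take $M=1$, and let $\rho$ be maximal. Only $q_0=a_\alpha h_m(h_m+\mu)^{-1}$ contributes to the leading power, and $\kappa=\alpha+\rho$. We have
$$-\mu^{-1}R^mh_m(R^mh_m+\mu)^{-1}=(R^mh_m+\mu)^{-1}-\mu^{-1},$$
and $\int_0^TR^{\kappa-1}\log^lR\,dR$ has no constant term. So the contribution of $u_{\rho,l}$ is the constant term of
$$\int_0^TR^\kappa\log^lR\;u_{\rho,l}\big(\psi a_\alpha(R^mh_m+\mu)^{-1}\big)\frac{dR}R.$$
On $R\ge1$, subtracting the Taylor polynomial of degree $K-2$ in $\mu$ makes this integral converge as $T\to\infty$. The operator $\mathcal D$ kills that polynomial. It therefore yields the integral over $(0,\infty)$ with $(R^mh_m+\mu)^{-K}$ in place of the resolvent. Substituting $R=\mu^{1/m}t$ gives (3.3). ∎

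**Deduction of Corollary C from Theorems A and B.** These are the usual transitions [GS2]. Choose $K\ge2$ with $m(K-1)>\operatorname{Re}\alpha+2n$. Then $A(H+\mu)^{-K}$ is $O(\mu^{-1})$ in trace norm. For $K-1<\operatorname{Re}s<K$,
$$\Gamma(s)\zeta(s)=\frac{\Gamma(K)}{\Gamma(K-s)}\int_0^\infty\mu^{K-s-1}\operatorname{Tr}(UA(H+\mu)^{-K})\,d\mu.$$
A term $\mu^{\kappa-K}\log^l\mu$ contributes $l!\,(s-\kappa)^{-l-1}$ to the integral over $[1,\infty)$. Dividing by $\Gamma(s)$ gives parts 1 and 2.

For part 3, insert the expansion into
$$e^{-tH}=\frac{(K-1)!}{2\pi i\,t^{K-1}}\int e^{t\mu}(H+\mu)^{-K}d\mu.$$
Here the contour is the boundary of $\Sigma\cap\{|\mu|\ge1/t\}$, oriented upwards. Then rescale $\mu$ by $t$. ∎

## 4. Affine symplectic maps

Metaplectic operators are known to have Gaussian Weyl symbols [Hö2, dG]. We derive a form of this fact that needs no classification of $g$ and also controls commutators. Commutators with linear symbols are used similarly for the Weyl algebra in [AFLS].

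Put $\sigma((x,\xi),(x',\xi'))=\xi\cdot x'-x\cdot\xi'$, $\ell_v=\sigma(v,\cdot)$ and $D_v=-i\partial_v$. Then
$$a\#\ell_v=\ell_va+\tfrac12D_va,\qquad\ell_v\#a=\ell_va-\tfrac12D_va,\qquad\ell_{gv}\circ\gamma=\ell_v+\sigma(gv,w).$$
For $U=U_\gamma$ this gives
$$[U\operatorname{Op}(a),\operatorname{Op}(\ell_{gv})]=U\operatorname{Op}(\mathcal L_va),\qquad\mathcal L_v=\sigma((g-1)v,X)-\sigma(gv,w)+\tfrac12D_{(g+1)v}.\tag{4.1}$$

Choose Euclidean orthonormal bases $(f_l)$ of $F$ and $(v_j)$ of $F^\perp$, and put
$$y_l=f_l\cdot X,\qquad z_j=\sigma((g-1)v_j,X),\qquad\eta_l=\sigma(f_l,w).$$
Since $\sigma((g-1)v,X)=\sigma(gv,(1-g)X)$, the range of $g-1$ is the symplectic orthogonal of $F$. So $(y,z)$ are linear coordinates with $F=\{z=0\}$, and $\gamma$ has a fixed point if and only if $\eta=0$.

Write $\sigma(v,X)=Jv\cdot X$ with $J$ orthogonal. The map $J(g-1)$ kills $F$ and maps $F^\perp$ onto itself. Hence $dy\,dz=\Delta(g)\,dX$.

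In these coordinates,
$$\mathcal L_{f_l}=D_{y_l}-\eta_l,\qquad\mathcal L_{v_j}=z_j-\sigma(gv_j,w)+(\Lambda D_z)_j+(\Lambda'D_y)_j,$$
with real matrices $\Lambda,\Lambda'$ independent of $w$. The first is symmetric, because
$$2\Lambda_{jk}=\sigma((g-1)v_k,(g+1)v_j)=\sigma(gv_k,v_j)+\sigma(gv_j,v_k).$$
Define
$$Q(D)=-\tfrac12\Lambda D_z\cdot D_z,\quad E=e^{iQ(D)},\quad z_j^0=\sigma(gv_j,w)-(\Lambda'\eta)_j,\quad\mathcal Ra(y)=(Ea)(y,z^0).$$
Then $E(z_j+(\Lambda D_z)_j)E^{-1}=z_j$. Consequently
$$\{E\mathcal L_vE^{-1}:v\in V\}=\operatorname{span}_{\mathbb R}\{D_{y_l}-\eta_l,\ z_j-z_j^0\}.\tag{4.2}$$

**Lemma 4.1.** There is a constant $c_U$ with $|c_U|=(2\pi)^{-d/2}\Delta(g)^{-1/2}$ such that, for $a$ of order $<-2n$,
$$\tau(a)=c_U\int_Fe^{-i\eta\cdot y}\,\mathcal Ra(y)\,dy.\tag{4.3}$$
For $d=0$ the integral means evaluation.

*Proof.* By (4.1), the tempered distribution $\tau$ vanishes on each $\mathcal L_v\mathscr S$. By (4.2), $\tau\circ E^{-1}$ vanishes on $(z_j-z_j^0)\mathscr S$ and on $(D_{y_l}-\eta_l)\mathscr S$. It is therefore a multiple of $e^{-i\eta\cdot y}\delta(z-z^0)$. This proves (4.3) on $\mathscr S$. It extends to symbols of order $<-2n$ by (F2), (F3) and approximation.

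To find $|c_U|$, replace $U$ by $T_vU$, where $T_v=\operatorname{Op}(e^{i\ell_v})$. Then $\tau(a)$ becomes $\tau(a\#e^{i\ell_v})=\tau(e^{i\ell_v}a(\cdot+v/2))$. Conjugation by $E$ takes a modulated translation to another one, up to a phase. Hence $|c_{T_vU}|=|c_U|$.

The pair $(\eta,z^0)$ attached to $T_vU$ is an affine function of $v$. This function preserves volume, since $(gf_l,gv_j)$ is a basis of volume one. Plancherel's formula for the Weyl transform gives
$$\int_V|\operatorname{Tr}(T_vU\operatorname{Op}(a))|^2dv=(2\pi)^n\|U\operatorname{Op}(a)\|_{HS}^2=\|a\|_{L^2(V)}^2.$$
By (4.3), the left side equals
$$|c_U|^2(2\pi)^d\int|Ea|^2dy\,dz=|c_U|^2(2\pi)^d\Delta(g)\|a\|^2_{L^2(V)}.\qquad∎$$

**Proof of Theorem B.** For $\varphi\in\mathscr D$, (4.3) gives
$$\tau(\delta_R\varphi)=c_UR^d\int_Fe^{-iR\eta\cdot y}\,\big(e^{iQ(D)/R^2}\varphi\big)(y,z^0/R)\,dy.$$
The map $\varepsilon\mapsto(e^{i\varepsilon^2Q(D)}\varphi)(\cdot,\varepsilon z^0)$ is smooth from $[0,1]$ to $\mathscr S(F)$, uniformly for bounded $\varphi$. Its Taylor coefficients $\mathcal R_k\varphi$ are given by the formal identity
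$$\sum_k\varepsilon^k\mathcal R_k\varphi=\exp\big(\varepsilon z^0\cdot\partial_z+i\varepsilon^2Q(D)\big)\varphi\,\big|_{z=0}.\tag{4.4}$$
Thus $\mathcal R_k$ is a homogeneous constant-coefficient operator of order $k$, followed by restriction to $F$.

*Case (b).* If $\eta\ne0$, integration by parts gives $\tau(\delta_R\varphi)=O(R^{-\infty})$. If $d=0$ the same holds, because $\varphi$ vanishes near $0$. So $U$ has type $(\emptyset,0)$, and Proposition 3.1 gives the expansion.

In both situations the right side of (4.3) is continuous on every $S^s$; for $\eta\neq0$ it is read as an oscillatory integral. For $a\in S^s$ we have $a\,\delta_T\omega\to a$ in $S^{s+1}$. So this continuous extension equals $\operatorname{TR}_U$, which is therefore independent of $\omega$.

*Case (a).* Here $U$ has type $(d-\mathbb N_0,0)$, with $u_{d-k,0}(\varphi)=c_U\int_F\mathcal R_k\varphi$. Proposition 3.1 gives the expansion. The $c_j$ are built from the functions $f$ in (3.5), which proves their locality. The formula for $c_0$ follows from (3.3), after substituting $y\mapsto y/t$ and using $\int_0^\infty\psi(y/t)\,dt/t=1$.

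By (3.2), $\operatorname{res}_U(A)=\sum_ku_{d-k,0}(\psi a_{k-d})$, where $a_{k-d}$ is the term of degree $k-d$, or zero if there is none. Homogeneity gives
$$t^d\,\mathcal R_k(\psi a_{k-d})(t\theta)=\mathcal R_k(\psi(t\,\cdot)a_{k-d})(\theta).$$
Integrating against $dt/t$ and over $\theta\in\mathbb S_F$, we obtain
$$\operatorname{res}_U(A)=c_U\int_{\mathbb S_F}\operatorname{tr}\sum_{k\ge0}\mathcal R_ka_{k-d}\,d\theta=c_U\int_{\mathbb S_F}\operatorname{tr}(\mathcal Ra)_{-d}\,d\theta.\tag{4.5}$$
The sum is finite. The second equality follows from (F3) and Taylor's formula. ∎

## 5. Analytic phases

We use two published theorems.

**$L^2$ boundedness [AF].** Suppose $W$ is real, its derivatives of order $\ge2$ are bounded, and $|\det\partial_x\partial_yW|\ge c>0$. Then the $L^2$ operator norm of $I_{W,b}$ is controlled by the suprema of finitely many derivatives of $b$.

**Hironaka's theorem** (see [At] and [Wa, Theorem 2.3]). Let $f\not\equiv0$ be real analytic near a point. There is a proper analytic map $\pi$ from a manifold onto a neighbourhood of the point, which is an isomorphism over $\{f\ne0\}$. Near each point of that manifold there are coordinates in which $f\circ\pi$ and the Jacobian of $\pi$ are monomials times nonvanishing analytic functions (units).

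The next lemma follows the method of Atiyah and Malgrange [At, Ma]. We treat the two-term phase as a single meromorphic function at infinity; for meromorphic phases compare [VZ].

**Lemma 5.1.** Let $\Phi_2,\Phi_1$ be real-valued analytic functions on an open cone in $\mathbb R^N\setminus0$, homogeneous of degrees $2$ and $1$. Put $\Phi=\Phi_2+\Phi_1$, and let $\mathcal K$ be a compact subset of the cone. There is an integer $L\geq1$ such that, for all smooth $\beta$ supported in $\mathcal K$,
$$J(R):=\int e^{i\Phi(Z)}\beta(Z/R)\,dZ\sim\sum_{\rho\in L^{-1}\mathbb Z,\ \rho\le N}\ \sum_{l<N}J_{\rho,l}(\beta)R^\rho\log^lR.$$
The coefficients and remainders are bounded by seminorms of $\beta$.

*Proof.* Write $Z=\theta/t$ with $|\theta|=1$ and $t>0$. Then $\Phi=f/t^2$, where $f=\Phi_2(\theta)+t\Phi_1(\theta)$ is analytic across $t=0$.

Consider the compact set of points $(0,\theta)$ with $\theta$ in the radial projection of $\mathcal K$. Cover it by finitely many connected neighbourhoods on which Hironaka's theorem applies to $tf(f-t^2)$. If a factor vanishes identically, omit it; then $\Phi$ is constant there.

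Insert compactly supported cutoffs $\lambda_i(t,\theta)$ in these neighbourhoods, with sum $1$ near the compact set. This does not change $J(R)$ for large $R$, and it makes $J(R)$ vanish for small $R$. For $\operatorname{Re}s>N$,
$$\widetilde J(s):=\int_0^\infty R^{-s}J(R)\frac{dR}R=\sum_i\int_{t>0}e^{i\Phi}\,t^{s-N-1}\lambda_i\,\widetilde\beta(\theta,s)\,dt\,d\theta,$$
where $\widetilde\beta(\theta,s)=\int_0^\infty r^{s-1}\beta(r\theta)\,dr$.

Call an amplitude *good* if it is smooth with fixed compact support, entire in $s$, and rapidly decreasing on vertical strips together with all its derivatives. The amplitudes $\lambda_i\widetilde\beta$ are good.

Pull back by $\pi$. In each chart, $t$, $f$ and $f-t^2$ are monomials times units, since their product is. One of the monomials of $f$ and $t^2$ divides the other. Otherwise, after division by their greatest common divisor, $f-t^2$ would vanish at the centre of the chart without being divisible by any coordinate.

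So in each chart one of two things happens. Either $\Phi$ extends analytically, or, after absorbing a unit into a coordinate, $\Phi=\pm y^{-\mathbf c}$ with $0\ne\mathbf c\in\mathbb N_0^N$.

Up to a null set, $\{t>0\}$ is a union of orthants. By properness of $\pi$ and a partition of unity, $\widetilde J(s)$ is a finite sum of integrals
$$\int_{(0,\infty)^N}y^{s\mathbf a+\mathbf b}\,e^{i\Phi}\,G(y,s)\,dy.\tag{5.1}$$
Here $G$ is good, $\mathbf a\in\mathbb N_0^N$, $\mathbf b\in\mathbb Z^N$, and $\mathbf b_j\ge0$ whenever $\mathbf a_j=0$.

Suppose $\Phi=\pm y^{-\mathbf c}$, say with $\mathbf c_1>0$. Then
$$e^{i\Phi}=\pm\frac i{\mathbf c_1}\,y^{\mathbf c}\,y_1\partial_{y_1}e^{i\Phi}.$$
For large $\operatorname{Re}s$, integrate by parts $M$ times. This replaces $G$ by another good amplitude, and $e^{i\Phi}$ by $y^{M\mathbf c}e^{\pm iy^{-\mathbf c}}$. The last function is of class $C^k$ if $M>2k$.

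In both cases, then, the factor multiplying $y^{s\mathbf a+\mathbf b}$ may be taken as differentiable as we wish. Integrate by parts $k$ times in each $y_j$ with $\mathbf a_j>0$, now raising the power of $y_j$. This continues (5.1) to half-planes that exhaust $\mathbb C$ as $k\to\infty$. The only denominator is
$$\prod_{j:\ \mathbf a_j>0}\ \prod_{i=1}^k(s\mathbf a_j+\mathbf b_j+i).$$

Let $L$ be a common multiple of all nonzero $\mathbf a_j$ in all charts. Then $\widetilde J$ is meromorphic, with poles in $L^{-1}\mathbb Z$ of order at most $N$. It decreases rapidly on vertical strips, with bounds given by seminorms of $\beta$. Mellin inversion and a shift of the contour finish the proof. ∎

**Lemma 5.2.** Let $I_{W,b}$ be admissible, and let $W'$ be an admissible phase. Let $b_R'$ be bounded with all derivatives, uniformly in $R$, and supported in $R/C\le|(y,y')|\le CR$. There is $\theta\in C_c^\infty(\mathbb R^{2n}\setminus0)$, depending only on $W,W',C$, such that
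$$\|I_{W,(1-\delta_R\theta)b}\,I_{W',b'_R}\|_1=O(R^{-\infty}).$$

*Proof.* The inverse of $\partial_x\partial_yW$ is bounded. By Hadamard's global inverse function theorem, $x\mapsto\partial_yW(x,y)$ is a diffeomorphism with uniformly Lipschitz inverse. Also $|\nabla W|\le C'\langle(x,y)\rangle$. Hence
$$\langle(y,\partial_yW(x,y))\rangle\asymp\langle(x,y)\rangle.$$
In the same way, $\langle(y,-\partial_yW'(y,y'))\rangle\asymp R$ on the support of $b_R'$.

The product has kernel
$$\int e^{i(W(x,y)+W'(y,y'))}\,((1-\delta_R\theta)b)(x,y)\,b_R'(y,y')\,dy.$$
Take $\theta=1$ on a sufficiently wide annulus. For large $R$, the two brackets above then differ by a factor of at least $2$ on the support of the integrand. Since $\langle\cdot\rangle$ is $1$-Lipschitz, $|\partial_y(W+W')|\ge c(R+|x|)$ there.

The higher derivatives of the phase are bounded, and $y,y'=O(R)$. Repeated integration by parts in $y$ shows that the kernel is $O(R^{-\infty})$ in $\mathscr S(\mathbb R^{2n})$. ∎

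**Proof of Theorem A.** Let $U=I_1\cdots I_k$. By Proposition 3.1 it suffices to verify (3.1). By (F3),
$$\operatorname{Op}(\delta_R\varphi)=\big(\delta_R(e^{iD_x\cdot D_\xi/2R^2}\varphi)\big)(x,D).$$
Expand the exponential to order $M$. By (F2), the remainder has trace norm $O(R^{2n-2M})$. So it suffices to expand $\operatorname{Tr}(U(\delta_R\varphi)(x,D))$ for $\varphi\in\mathscr D$.

Put $\mathcal F=I_{-x\cdot y,1}$. Then
$$\operatorname{Tr}(U(\delta_R\varphi)(x,D))=(2\pi)^{-n}\operatorname{Tr}(\mathcal FI_1\cdots I_k\,I_{x\cdot y,\delta_R\varphi}).$$
Apply Lemma 5.2 successively from right to left. This inserts a cutoff $\delta_R\theta_j$ into each amplitude. All factors are uniformly bounded on $L^2$, so the total error is $O(R^{-\infty})$.

All kernels are now smooth and compactly supported. The trace is therefore an integral over $Z=(x_1,\dots,x_{k+2})\in\mathbb R^N$, with $N=(k+2)n$ and cyclic indices. Let $W^j$ be the phase of the $j$-th factor, and put
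$$\Phi(Z)=\sum_j(W_2^j+W_1^j)(x_j,x_{j+1}).$$
This is analytic on the cone where no pair $(x_j,x_{j+1})$ vanishes.

Away from the origin, $e^{i(W^j-W_2^j-W_1^j)}$ is a classical symbol of order $0$. So the trace equals $\int e^{i\Phi(Z)}\beta_R(Z/R)\,dZ$, where $\beta_R\sim\sum_{i\ge0}R^{-i}\beta^{(i)}$ in $C^\infty$. All supports lie in a fixed compact subset of the cone, and all estimates are uniform for bounded $\varphi$.

Lemma 5.1, applied term by term, gives (3.1) with $p=N-1$. ∎

No attempt has been made to optimize $L$ and $p$.

**Example 5.3.** Let $n=2$ and $\Theta=\varepsilon\chi(X)\xi_1^4\xi_2^4|X|^{-6}$, with $\varepsilon>0$ small. Put $U=(2\pi)^{-2}I_{x\cdot\xi+\Theta,1}\mathcal F$. Its left symbol is $e^{i\Theta}$, so
$$\tau(\delta_R\varphi)=(2\pi)^{-2}R^4\int e^{i\varepsilon R^2\xi_1^4\xi_2^4|X|^{-6}}\varphi\,dX+O(R^2).$$

For $\beta\in C_c^\infty(\mathbb R^2)$, the image of $\beta\,ds$ under $v=s_1s_2$ has density $-2\beta(0)\log|v|$ plus a function of locally bounded variation. By van der Corput's lemma,
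$$\int e^{i\lambda s_1^4s_2^4}\beta\,ds=\tfrac14\Gamma(\tfrac14)e^{i\pi/8}\beta(0)\,\lambda^{-1/4}\log\lambda+O(\lambda^{-1/4}).$$
Apply this near $\xi=0$ with $s=(\xi_1|X|^{-3/2},\xi_2)$. Elsewhere the phase is nonstationary or is the fourth power of a coordinate. We obtain
$$\tau(\delta_R\varphi)=CR^{7/2}\log R\int\varphi(x,0)|x|^{3/2}dx+O(R^{7/2}),\qquad C\ne0.$$
By (3.3), $\operatorname{Tr}(U(H_0+\mu)^{-K})\sim c\,\mu^{7/4-K}\log\mu$ with $c\ne0$. Thus $\operatorname{Tr}(UH_0^{-s})$ has a double pole at $s=7/4$, and the form (1.1) fails for this $U$.

## 6. Classification of traces

Let $\mathcal S(V)$ and $\mathcal S(F)$ denote the scalar classical symbols of integer order on $V$ and on $F$. Put $M_\gamma=U_\gamma\Psi$. We keep the notation of Section 4.

**Lemma 6.1.** The functionals $\operatorname{res}_{\gamma,e}$, and $\operatorname{TR}_\gamma$ for $\gamma$ without ends, vanish on $[M_\gamma,\Psi]$. Conjugation by any $U_{\gamma'}$ carries each to the corresponding functional for $\gamma'\gamma\gamma'^{-1}$.

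*Proof.* If $a$ has sufficiently negative order, cyclicity of the trace gives
$$\tau(a\#b-(b\circ\gamma)\#a)=0,\qquad\tau(a)=\operatorname{Tr}\big(U_{\gamma'}UU_{\gamma'}^{-1}\operatorname{Op}(a\circ\gamma'^{-1})\big).\tag{6.1}$$
If $\gamma$ has no ends, these identities extend to $\operatorname{TR}$ by the continuity proved in Section 4.

Otherwise we use Guillemin's argument [Gu]. Let $a(s)$ be a holomorphic family of classical symbols of order $k-s$. By (F3), $\mathcal Ra(s)$ is such a family on $F$. Integrating its homogeneous terms in (4.3) shows that $\tau(a(s))$ continues meromorphically. By (4.5), its residue at $s=0$ is $\operatorname{res}_U(\operatorname{Op}a(0))$.

Replace $a$ by $a\langle X\rangle^{-s}$ in (6.1) and take residues. This proves both claims for the total residue, which settles the case $d\ge2$.

If $d=1$, choose a classical symbol $\chi_e$ of order $0$ that, for large $X$, equals $1$ in a cone around $e$ and $0$ in a cone around $-e$. By (4.5),
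$$\operatorname{res}_{\gamma,e}(U\operatorname{Op}(a))=\operatorname{res}_U(\operatorname{Op}(\chi_ea)).$$
This description is invariant under conjugation. Near $\pm e$, multiplication by $\chi_e$ commutes with the expansion of $\#$. Hence
$$\operatorname{res}_{\gamma,e}[U\operatorname{Op}(a),B]=\sum_{e'}\operatorname{res}_{\gamma,e'}[U\operatorname{Op}(\chi_ea),B]=0.\qquad∎$$

**Lemma 6.2.** For each $\gamma$, the functionals of Lemma 6.1 form a basis of the dual of $M_\gamma/[M_\gamma,\Psi]$.

*Proof.* We first show that restriction to $z=z^0$ maps $\mathcal S(V)$ onto $\mathcal S(F)$, with kernel $\sum_j(z_j-z_j^0)\mathcal S(V)$.

After a translation we may assume $z^0=0$. Put $\kappa=\kappa_0(|z|^2/\langle y\rangle^2)$, where $\kappa_0\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Then $\kappa f(y)$ is a classical extension of $f\in\mathcal S(F)$. If $b(y,0)=0$, then $b=\sum z_jb_j$ with
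$$b_j=\kappa\int_0^1(\partial_{z_j}b)(y,tz)\,dt+(1-\kappa)\frac{z_jb}{|z|^2}.$$
These symbols are classical, because $\langle y\rangle\asymp\langle X\rangle$ on $\operatorname{supp}\kappa$ and $|z|\asymp\langle X\rangle$ on $\operatorname{supp}(1-\kappa)$.

By (F3) and (4.2), $\mathcal R$ therefore induces an isomorphism
$$\mathcal S(V)\Big/\sum_v\mathcal L_v\mathcal S(V)\ \cong\ \mathcal S(F)/\mathcal N,\qquad\mathcal N=\sum_l(D_{y_l}-\eta_l)\mathcal S(F).$$
Since $\mathcal R$ is onto and $c_U\ne0$, our functionals are linearly independent. By (4.1), it remains to show that $f=\mathcal Ra$ lies in $\mathcal N$ whenever they all vanish on $U\operatorname{Op}(a)$.

*Case $d=0$.* The hypothesis says that $f=0$.

*Case $\eta\ne0$.* Say $\eta_1\ne0$. Choose $f'\sim-\sum_k\eta_1^{-k-1}D_{y_1}^kf$. Then $f''=f-(D_{y_1}-\eta_1)f'$ is Schwartz, and the hypothesis gives $\widehat{f''}(\eta)=0$. Division on the Fourier side gives $f''\in\sum_l(D_{y_l}-\eta_l)\mathscr S(F)$.

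*Case $\eta=0$, $d\ge1$.* Here we argue as for the Wodzicki residue. A homogeneous term of degree $k\ne-d$ satisfies $f_k=\operatorname{div}(yf_k)/(k+d)$.

By hypothesis, $f_{-d}$ has integral zero over each component of $\mathbb S_F$. If $d=1$, it therefore vanishes. If $d\ge2$, solve $\Delta_{\mathbb S_F}u=f_{-d}$ on the sphere. Then $f_{-d}=\Delta(|y|^{2-d}u(y/|y|))$.

By asymptotic summation, $f$ is congruent modulo $\mathcal N$ to a Schwartz function. Schwartz functions of integral zero lie in $\mathcal N$. So does $\operatorname{div}(\chi(y)\,y|y|^{-d})$, which is compactly supported with nonzero integral. Hence $f\in\mathcal N$. ∎

**Lemma 6.3.** If a finite sum $\sum_\gamma U_\gamma\operatorname{Op}(a_\gamma)$ over distinct $\gamma$ vanishes, with $a_\gamma\in\mathcal S(V)$, then every $a_\gamma$ is Schwartz.

*Proof.* Suppose not. After multiplying on the right by an elliptic operator, we may assume that all orders are at most $0$ and that some degree-zero term $a^0_{\gamma_0}$ is nonzero.

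Let $g_0$ be the linear part of $\gamma_0$. Choose $\theta\neq0$ with $a^0_{\gamma_0}(\theta)\ne0$, and with $g\theta\ne g_0\theta$ for each other linear part $g$ that occurs. For suitable phases $\epsilon_\gamma(R)$,
$$T_{-Rg_0\theta}\,U_\gamma\operatorname{Op}(a_\gamma)\,T_{R\theta}=\epsilon_\gamma(R)\,T_{R(g-g_0)\theta}\,U_\gamma\operatorname{Op}(a_\gamma(\cdot+R\theta)).$$

As $R\to\infty$, the symbols $a_\gamma(\cdot+R\theta)$ stay bounded with all derivatives and converge locally uniformly to $a_\gamma^0(\theta)$. So the last factor converges strongly to this constant. Also $T_v\to0$ weakly as $|v|\to\infty$.

Pass to a subsequence along which the phases converge. We get
$$\sum_{\gamma:\ g=g_0}\epsilon_\gamma\,a_\gamma^0(\theta)\,U_\gamma=0,\qquad|\epsilon_\gamma|=1.$$
Multiplying by $U_{\gamma_0}^{-1}$ gives a nontrivial linear relation among distinct Heisenberg–Weyl operators. This is impossible, since their symbols are distinct exponentials. ∎

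**Proof of Theorem D.** For $Y\in\mathscr B_G$ and $B\in\Psi$,
$$[Y,U_\gamma B]=[YU_\gamma,B]+[BY,U_\gamma].$$
So a linear functional on $\mathscr B_G$ is a trace if and only if it kills every $[M_\gamma,\Psi]$ and is invariant under conjugation by every $U_\gamma$. Lemmas 6.1 and 6.2 now give the classification for $\mathscr B_G$.

The traces on $\mathscr A_G$ are those that vanish on the kernel of $\mathscr B_G\to\mathscr A_G$. By Lemma 6.3, this kernel consists of the finite families of smoothing operators with sum zero. All residues vanish on it.

Suppose finally that $\gamma$ has no ends. Take a smoothing operator $Y$ with $\operatorname{Tr}Y=1$. The family with $Y$ in position $\gamma$ and $-Y$ in the position of the identity lies in the kernel. The identity has an end, so the trace takes the value $\lambda(\gamma)$ on this family. Hence $\lambda(\gamma)=0$ for every trace on $\mathscr A_G$. ∎
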